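\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PB}{\mathcal{P}\mathfrak{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
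\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Schur--Weyl duality for twin groups at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twin group $TW_n$ has an $n$-dimensional reflection representation
$\bE$ for each complex $q\ne 0,-1$. Doty and Giaquinto proved that
$\bE^{\otimes r}$ satisfies Schur--Weyl duality with a partial Brauer
algebra when $q$ avoids a certain infinite set. We find all triples
$(n,q,r)$ for which each half of this duality holds. If $n\ge5$ and
$q\ne1$, the centralizer of $TW_n$ is always the image of the partial
Brauer algebra $\PB_r(n,[n]_q)$, even in the non-semisimple case
$[n]_q=0$. The other half of the duality then holds for all $r$ if
$[n]_q\ne0$, and exactly for $r\le n-2$ if $[n]_q=0$.
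\end{abstract}
\maketitle

\section{Introduction}\noindent
Fix $n\ge3$ and a complex number $q\ne0,-1$. Give $\bE=\C^n$ the
symmetric bilinear form $\bil{\ee_i}{\ee_j}=\delta_{ij}q^{i-1}$, and
let $S_i$ be the orthogonal reflection along $q\ee_i-\ee_{i+1}$. The
$S_i$ are involutions, and $S_i$ commutes with $S_j$ when $|i-j|>1$.
These relations define the twin group $TW_n$ \cite{Kh}, so $\bE$ is a
$TW_n$-module. It deforms the permutation module of the symmetric
group, which is the case $q=1$. The vector $\bl=\ee_1+\cdots+\ee_n$ is
fixed by every $S_i$, and
\[
\bil{\bl}{\bl}=[n]_q=1+q+\cdots+q^{n-1}.
\]

Doty and Giaquinto \cite{DG} showed that the actions on
$\bE^{\otimes r}$ of $TW_n$ and of a partial Brauer algebra generate
each other's centralizers, under three hypotheses: $[n]_q\ne0$;
$[j]_q\ne0$ for $1\le j\le n-2$; and
$q\ne(-\lambda\pm\sqrt{-1-2\lambda})/(1+\lambda)$ whenever $\lambda$
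is the cosine of a rational multiple of $\pi$. The last condition
alone removes a dense subset of the positive real axis. They deduced
the theorem from the duality for the orthogonal group in \cite{MM,HdM}
by a density argument. They left open whether density survives when
the second hypothesis fails, and whether the group is finite when the
third fails.

Our main result, Theorem \ref{thm:SWD}, decides each half of the
duality for every $n$, $q$ and $r$. For $n\ge5$ the only exceptional
parameter is $q=1$. For $n=4$ one must add $q=\pm\sqrt{-1}$, and for
$n=3$ the parameters at which the group is finite dihedral. Away from
these, the centralizer of $TW_n$ is the image of $\PB_r(n,[n]_q)$ for
all $r$, and it is isomorphic to that algebra exactly when $r<n$. This
includes the case $[n]_q=0$, where $\bE$ is not semisimple and the
second parameter of the algebra is zero. If $[n]_q\ne0$, the second
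half of the duality also holds for all $r$. If $[n]_q=0$, it holds
\emph{if and only if $r\le n-2$}. At the exceptional parameters we
give the exact range of $r$ for each half.

The hardest case is $[n]_q=0$. The Zariski closure of the group is
then not reductive, so the double centralizer theorem does not apply.
In its place we prove Theorem \ref{thm:ideal}: for every $r$, the
enveloping algebra of the closure is cut out of the centralizer of
$\PB_r(n,0)$ by the minors of size $n-1$ of one symmetric matrix.

Some ingredients have close precedents. The Zariski closure of a
Coxeter group in its Tits representation was found by Benoist and de
la Harpe \cite{BH}; see \cite[Appendix]{DHR} and \cite{ADLM} for more
general real reflection groups. Our density theorem is of the same
kind and overlaps with these results, but we prove it directly for all
complex $q$. The algebra $\PB_r(\delta,0)$ is studied in \cite{MM}.
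Centralizers for a related non-reductive group, acting on a different
module, are computed in \cite{Liu}. We know of no earlier treatment of
the duality at $[n]_q=0$.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:density}
computes the Zariski closure, which answers both questions of
\cite{DG}. Sections \ref{sec:PB}--\ref{sec:iso} study the two
centralizers for the stabilizer of $\bl$. The main theorem is proved
in Section \ref{sec:SWD}. Two appendices give dimension formulas at
$[n]_q=0$ and a version of the duality in odd characteristic.

\section{Preliminaries}\label{sec:prelim}\noindent
We work over $\C$, except in Appendix \ref{app:p}. Put $\bL=\C\bl$,
$\bF=\bL^\perp$ and $\ov\bF=\bF/(\bF\cap\bL)$. The form induced on
$\ov\bF$ is nondegenerate. Fix square roots of $q$ and $1+q$, and set
\[
c=\frac{2\sqrt q}{1+q}\ne0,\qquad
\alpha_i=\frac{q\ee_i-\ee_{i+1}}{(\sqrt q)^{i}\sqrt{1+q}}
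\quad(1\le i\le n-1).
\]
The $\alpha_i$ are a basis of $\bF$, and
$S_iv=v-2\bil{\alpha_i}{v}\alpha_i$. The number
$\gamma_{ij}=\bil{\alpha_i}{\alpha_j}$ is $1$, $-c/2$ or $0$ according
as $|i-j|$ is $0$, $1$ or larger. The equations $c^2=1$, $c^2=2$,
$c^2=4$ are equivalent to $q=1$, $q^2=-1$, $[3]_q=0$ respectively.

Let $G$ be the group generated by the $S_i$, and $\ov G$ its Zariski
closure. Both lie in
\[
H=\{g\in\OO(\bE): g\bl=\bl\}.
\]
If $[n]_q\ne0$ then $\bE=\bL\oplus\bF$ and $H=\OO(\bF)$. If $[n]_q=0$,
choose an isotropic vector $\bl'$ with $\bil{\bl}{\bl'}=1$. Put
$m=n-2$, and let $w_1,\dots,w_m$ be an orthonormal basis of
$\bW=\{\bl,\bl'\}^\perp\cong\ov\bF$. In the basis
$\bl,w_1,\dots,w_m,\bl'$, the elements of $H$ are the matrices
\begin{equation}\label{eq:H}
\begin{bmatrix}1&-y^\T a&-\frac12y^\T y\\0&a&y\\0&0&1\end{bmatrix},
\qquad a\in\OO_m,\quad y\in\C^m.
\end{equation}
Thus $H=U\rtimes\OO(\bW)$, where $U\cong\bW$ is given by $a=I$. In both
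cases $H$ has two components, distinguished by the determinant, and
$\Lie H=\Lambda^2\bF$ inside $\so(\bE)=\Lambda^2\bE$.

We use the following classical theorems, for any $m\ge1$; see
\cite{Br,We,GW}.
\begin{itemize}
\item[(C1)] Let $\OO_m$ act by left multiplication on $m\times N$
matrices $M$. The ring of invariants is generated by the entries of
the symmetric matrix $M^\T M$. The ideal of relations among them is
generated by its minors of size $m+1$.
\item[(C2)] On $(\C^m)^{\otimes s}$, the group $\OO_m$ and the Brauer
algebra $\B_s(m)$ generate each other's centralizers. The action of
$\B_s(m)$ is faithful exactly when $s\le m$.
\end{itemize}

\section{Density}\label{sec:density}\noindent
Call $(n,q)$ \emph{exceptional} in the following cases.
\begin{itemize}
\item[(E1)] $q=1$.
\item[(E2)] $n=3$ and $c^2=4\cos^2(\pi k/h)$, where $k,h$ are coprime
integers, $h\ge4$ and $0<k<h/2$.
\item[(E3)] $n=4$ and $q^2=-1$.
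\end{itemize}

\begin{thm}\label{thm:density}
If $(n,q)$ is not exceptional then $\ov G=H$. In case \textup{(E1)},
$G$ is the symmetric group $\Sym_n$. In case \textup{(E2)}, $G$ is
dihedral of order $2h$. In case \textup{(E3)}, $\ov G=U\rtimes D$,
where $D$ is the group of signed permutation matrices in a suitable
orthonormal basis of $\bW$.
\end{thm}

\begin{rmk}
For $n\ge4$, it follows that $G$ is finite only at $q=1$. In \cite{DG}
the closure is written as $\OO(\bL)\times\OO(\bF)$. Since $G$ fixes
$\bl$, the first factor should be trivial; this does not affect the
duality proved there.
\end{rmk}

The proof has two steps. We show that $\ov G=H$ as soon as $G$ has
infinite image in $\OO(\ov\bF)$, and then decide when that image is
finite. For $[n]_q\ne0$, the first lemma is a case of Steinberg's
theorem on exterior powers, as generalized in \cite{Hu}.

\begin{lem}\label{lem:wedge}
Let $N$ be a $G$-submodule of $\Lambda^2\bF$ with nonzero image in
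$\Lambda^2\ov\bF$. Then $N=\Lambda^2\bF$.
\end{lem}

\begin{proof}
Define $\iota_i(u\wedge v)=\bil{\alpha_i}{u}v-\bil{\alpha_i}{v}u$ and
$\omega_{ij}=\bil{\alpha_j}{\iota_i\omega}$. The operator
$P_i=(1-S_i)/2$ on $\Lambda^2\bF$ preserves $N$, and
$P_i\omega=\alpha_i\wedge\iota_i\omega$. Hence
\[
P_jP_i\omega=\gamma_{ij}\,\alpha_j\wedge\iota_i\omega
+\omega_{ij}\,\alpha_i\wedge\alpha_j .
\]
Applying $P_i$ and using $\omega_{ii}=0$, we get
\begin{equation}\label{eq:PPP}
(P_iP_jP_i-\gamma_{ij}^2P_i)\,\omega=\omega_{ij}\,\alpha_i\wedge\alpha_j .
\end{equation}
As $\ov\bF$ is nondegenerate, some $\omega\in N$ has some
$\omega_{ij}\ne0$. So $N$ contains some $\alpha_i\wedge\alpha_j$ with
$i\ne j$.

Suppose that $\alpha_i\wedge\alpha_j\in N$ with $i\ne j$, and that
$|k-i|=1$ and $k\ne j$. Then $N$ contains
\[
\omega=P_k(\alpha_i\wedge\alpha_j)
=\alpha_k\wedge(\gamma_{ki}\alpha_j-\gamma_{kj}\alpha_i).
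\]
If $\gamma_{kj}=0$, this is a nonzero multiple of
$\alpha_k\wedge\alpha_j$. Otherwise $i$ and $j$ are the two neighbours
of $k$, and $\omega_{kj}=-c/2\ne0$. By \eqref{eq:PPP} we again have
$\alpha_k\wedge\alpha_j\in N$. The moves $\{i,j\}\to\{k,j\}$ connect
all two-element subsets of $\{1,\dots,n-1\}$, so $N=\Lambda^2\bF$.
\end{proof}

\begin{lem}\label{lem:two}
Let $u,v$ be unit vectors for a symmetric bilinear form, and write
$2\bil uv=\zeta+\zeta^{-1}$. Suppose that the product of the
reflections along $u$ and $v$ has finite order. Then $\zeta$ is a root
of unity, and $\bil uv=\pm1$ only if $v=\pm u$.
\end{lem}

\begin{proof}
We may assume that $u,v$ are independent. On their span the product
has determinant $1$ and trace $4\bil uv^2-2$, so its eigenvalues are
$\zeta^{\pm2}$. It is not the identity there. If $\bil uv=\pm1$, it is
therefore a nontrivial unipotent, which has infinite order.
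\end{proof}

\begin{lem}\label{lem:finite}
If $n\ge4$ and the image of $G$ in $\OO(\ov\bF)$ is finite, then
\textup{(E1)} or \textup{(E3)} holds.
\end{lem}

\begin{proof}
The group $G$ contains the reflection along the unit vector
\[
\beta=S_1S_3\alpha_2=c\alpha_1+\alpha_2+c\alpha_3,
\]
and $\bil{\beta}{\alpha_2}=1-c^2$. Apply Lemma \ref{lem:two} in
$\ov\bF$. The pair $\alpha_1,\alpha_2$ shows that $c$ is an algebraic
integer. The pair $\beta,\alpha_2$ shows that all Galois conjugates of
$1-c^2$ lie in $[-1,1]$. A nonzero algebraic integer has norm at least
$1$ in absolute value, so $1-c^2\in\{0,1,-1\}$. As $c\ne0$, either
$q=1$ or $c^2=2$.

If $c^2=2$ then $\bil{\beta}{\alpha_2}=-1$, so $\beta+\alpha_2$
vanishes in $\ov\bF$ by Lemma \ref{lem:two}. For $n\ge5$ this
contradicts $\bil{\beta+\alpha_2}{\alpha_4}=-1$. Hence $n=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
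Case (E1) is clear. Since $\det S_1=-1$, we have $\ov G=H$ whenever
$\dim\ov G=\dim H$.

Let $n\ge4$ and let $(n,q)$ be non-exceptional. By Lemma
\ref{lem:finite}, the $G$-submodule $\Lie\ov G$ of $\Lambda^2\bF$ has
nonzero image in $\so(\ov\bF)=\Lambda^2\ov\bF$. Lemma \ref{lem:wedge}
gives $\ov G=H$.

Let $n=3$. Then $\dim H=1$, so $\ov G=H$ exactly when $S_1S_2$ has
infinite order. This is so if $c^2=4$, by Lemma \ref{lem:two} applied
in $\bE$. Otherwise $H=\OO(\bF)$, and $S_1S_2$ is a rotation of $\bF$
with trace $c^2-2\ne\pm2$. It has finite order $h$ exactly when
$c^2=4\cos^2(\pi k/h)$ with $k$ prime to $h$ and $0<k<h/2$. The value
$h=3$ is (E1), and the others are (E2).

In case (E3) we have $[4]_q=0$. The images of $\alpha_1,\alpha_3$ are
an orthonormal basis of $\ov\bF\cong\bW$, and $\alpha_2$ has the same
image as $-\frac c2(\alpha_1+\alpha_3)$. So $G$ maps onto $D$. Lemma
\ref{lem:two}, applied to $\beta,\alpha_2$ in $\bE$, shows that $G$ is
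infinite. Thus $\ov G\cap U$ is a nonzero $D$-stable subspace of
$U\cong\bW$. As $D$ is irreducible on $\bW$, it is all of $U$.
\end{proof}

\section{The partial Brauer algebra}\label{sec:PB}\noindent
The algebra $\PB_r(\delta,\delta')$ of \cite{MM} has a basis of
diagrams, namely the partitions of $\{1,\dots,r,1',\dots,r'\}$ into
blocks of size at most two. Diagrams are multiplied by stacking. A
component confined to the middle row is replaced by $\delta$ if it is
a loop, and by $\delta'$ otherwise.

Attach to a diagram $d$ the multilinear form
\[
\phi_d=\prod_{\{i,j\}\in d}\bil{v_i}{v_j}\prod_{\{i\}\in d}\bil{v_i}{\bl},
\]
and define $\ov d\in\End(\bE^{\otimes r})$ by
$\bil{v_1\otimes\cdots\otimes v_r}{\ov d(v_{1'}\otimes\cdots\otimes
v_{r'})}=\phi_d$. When two such operators are composed, a loop
contributes $\dim\bE$ and an open path contributes $\bil\bl\bl$. So
$d\mapsto\ov d$ is a representation of $\PB_r(n,[n]_q)$. Let $Z_r$ be
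its image.

Let $\Omega\in\bE\otimes\bE$ be the tensor dual to the form. Define
$e$ on $\bE\otimes\bE$ and $p$ on $\bE$ by
\[
e(u\otimes v)=\bil uv\,\Omega,\qquad p(v)=\bil{\bl}{v}\,\bl .
\]
Up to place permutations on both sides, each $\ov d$ is a tensor
product of copies of $1$, $p$, $e$, $e(p\otimes1)$ and $(p\otimes1)e$.
Hence $Z_r$ is generated by the place permutations, by $e$ in the
first two places (if $r\ge2$), and by $p$ in the first place.

If $[n]_q\ne0$ then $p/[n]_q$ is the orthogonal projection onto $\bL$.
So $Z_r$ is the algebra used in \cite{DG}, and rescaling $p$ makes it
the image of $\PB_r(n,\delta')$ for any $\delta'\ne0$. In that case the
next result is due to \cite{MM}. The proof for all $q$ is an instance
of the transfer principle of invariant theory \cite{Gr}.

\begin{prop}\label{prop:FFT}
We have $\End_H(\bE^{\otimes r})=Z_r$. The dimension of $Z_r$ does not
depend on $q$, and $\PB_r(n,[n]_q)$ acts faithfully exactly when
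$r<n$.
\end{prop}

\begin{proof}
Identify $\End(\bE^{\otimes r})$ with the space $Y$ of $2r$-linear
forms on $\bE$. Each $\phi_d$ lies in $Y^H$. Let $Q$ be the quadric
$\bil vv=[n]_q$ in $\bE$. It is normal, because $n\ge3$. By Witt's
theorem $Q\setminus\{0\}$ is the $\OO(\bE)$-orbit of $\bl$, and its
complement in $Q$ is empty or of codimension $n-1\ge2$. An element of
$Y^H$ defines an equivariant morphism from this orbit to $Y$, which
extends to $Q$ by normality. So evaluation at $\bl$ is an isomorphism
\begin{equation}\label{eq:transfer}
(\C[Q]\otimes Y)^{\OO(\bE)}\cong Y^H .
\end{equation}
Since $\OO(\bE)$ is reductive, each element of the left side lifts to
$(\C[\bE]\otimes Y)^{\OO(\bE)}$. By (C1) the lift is a polynomial in
the inner products of $v$ and the $2r$ vectors $v_i$, linear in each
$v_i$. At $v=\bl$ it becomes a linear combination of the $\phi_d$.
This proves the first claim.

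Filter $\C[Q]$ by degree. The associated graded module is
$\C[\bE]/(\bil vv)$, whatever the constant defining $Q$. By
\eqref{eq:transfer}, $\dim Y^H$ may therefore be computed with $\bl$
replaced by a non-isotropic vector. This gives
\[
\dim Z_r=\sum_{s=0}^r\binom{2r}{2s}
\dim\big((\C^{n-1})^{\otimes2s}\big)^{\OO_{n-1}} .
\]
By (C2), the last factor is at most $(2s-1)!!$, with equality exactly
when $s\le n-1$. The number of diagrams is
$\sum_s\binom{2r}{2s}(2s-1)!!$, and the result follows.
\end{proof}

\section{Enveloping algebras}\label{sec:env}\noindent
Let $V$ be a space with a nondegenerate symmetric form. Write $g$ for
the generic endomorphism of $V$, $g^*$ for its adjoint, and
$\C[\End V]_r$ for the homogeneous polynomials of degree $r$ in its
entries. An element $X$ of $\End_{\Sym_r}(V^{\otimes r})$ defines a
functional on $\C[\End V]_r$, which sends each entry of
$g^{\otimes r}$ to the corresponding entry of $X$. This identifies
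$\End_{\Sym_r}(V^{\otimes r})$ with $\C[\End V]_r^*$.

For a subgroup $K$ of $\GL(V)$, let $\Env_r(K)$ be the span of its
image in $\End(V^{\otimes r})$. It is the annihilator of the elements
of $\C[\End V]_r$ that vanish on $K$. In particular $\Env_r(K)$ and
its centralizer depend only on the Zariski closure of $K$.

The method of the next lemma is standard; see \cite{Oe} and
\cite[\S2]{DH}.

\begin{lem}\label{lem:FRT}
\leavevmode
\begin{enumerate}
\item The centralizer of the Brauer algebra on $V^{\otimes r}$ is dual
to the degree $r$ part of $\C[\End V]/J$, where the ideal $J$ expresses
that $gg^*=g^*g$ is a scalar matrix.
\item The centralizer of $Z_r$ is dual to the degree $r$ part of
$A=\C[\End\bE]/J'$, where $J'$ expresses in addition that
$g\bl=g^*\bl$ is a multiple of $\bl$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b\in\End(V^{\otimes j})$ with $j\le r$. Then $X$ commutes with
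$b\otimes1$ if and only if it annihilates the entries of
$[g^{\otimes j},b]\otimes g^{\otimes(r-j)}$. These span the degree $r$
part of the ideal generated by the entries of $[g^{\otimes j},b]$.

Suppose that $b(v)=\bil\xi v\xi$ for a nonzero tensor $\xi$. Then the
equation $[g^{\otimes j},b]=0$ reads
$g^{\otimes j}\xi\otimes\xi=\xi\otimes(g^*)^{\otimes j}\xi$. Over any
commutative $\C$-algebra, it says that
$g^{\otimes j}\xi=(g^*)^{\otimes j}\xi$ is a multiple of $\xi$. Take
$\xi=\Omega$ for $b=e$, and $\xi=\bl$ for $b=p$.
\end{proof}

Let $a$ be a generic $m\times m$ matrix, and define graded algebras
\begin{align*}
\cM&=\C[\tau,a]/(a^\T a-\tau I,\ aa^\T-\tau I),\\
\cM'&=\C[\lambda,a]/(a^\T a-\lambda^2I,\ aa^\T-\lambda^2I),
\end{align*}
where $\tau$ has degree $2$, and $\lambda$ and the $a_{ij}$ have
degree $1$.

\begin{cor}\label{cor:monoid}
Setting $\tau=\lambda=1$ embeds each homogeneous component of $\cM$ and
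of $\cM'$ in $\C[\OO_m]$. Moreover $\cM$ is free over $\C[\tau]$.
\end{cor}

\begin{proof}
Lemma \ref{lem:FRT}(a) and (C2) give $\cM_s^*=\Env_s(\OO_m)$, which is
the claim for $\cM_s$. Hence multiplication by $\tau$ is injective, and
the graded $\C[\tau]$-module $\cM$ is free. Finally
$\cM'_s=\cM_s\oplus\lambda\cM_{s-1}$, and the images of the two summands
have opposite parity under $a\mapsto-a$.
\end{proof}

\section{The isotropic case}\label{sec:iso}\noindent
Throughout this section $[n]_q=0$ and $m=n-2$. In the basis used for
\eqref{eq:H}, the linear equations in $J'$ say that
\[
g=\begin{bmatrix}\lambda&x^\T&z\\0&a&y\\0&0&\lambda\end{bmatrix},
\qquad
g^*=\begin{bmatrix}\lambda&y^\T&z\\0&a^\T&x\\0&0&\lambda\end{bmatrix},
\]
where $x$ and $y$ are columns of length $m$. Multiplying out $g^*g$ and
$gg^*$, we find that $A$ is the quotient of $\C[\lambda,a,x,y,z]$ by
the relations
\begin{equation}\label{eq:A}
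\begin{aligned}
a^\T a&=\lambda^2I,&\quad a^\T y&=-\lambda x,&\quad y^\T y&=-2\lambda z,\\
aa^\T&=\lambda^2I,& ax&=-\lambda y,& x^\T x&=-2\lambda z.
\end{aligned}
\end{equation}
Consider the symmetric matrix of size $2m+1$
\[
\Theta=\begin{bmatrix}\lambda I&a&y\\a^\T&\lambda I&-x\\
y^\T&-x^\T&-2z\end{bmatrix},
\]
and let $\Theta_1,\Theta_2$ be its first two block rows. The two lines
of \eqref{eq:A} are equivalent, respectively, to
\begin{equation}\label{eq:Theta}
\Theta_1^\T\Theta_1=\lambda\Theta,\qquad
\Theta_2^\T\Theta_2=\lambda\Theta .
\end{equation}
Let $\fd$ be the ideal of $A$ generated by the minors of $\Theta$ of
size $m+1$.

\begin{thm}\label{thm:ideal}
For every $r$, the kernel of the restriction map $A_r\to\C[H]$ is
$\fd_r$. Equivalently, $\Env_r(H)$ is the annihilator of $\fd_r$ in
$\End_{Z_r}(\bE^{\otimes r})=A_r^*$.
\end{thm}

The idea is to regard $\Theta$ as a Gram matrix. This realizes $A/\fd$
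as a ring of invariants, in which $\lambda$ is visibly not a zero
divisor. Let $M=[M_1\ M_2\ \eta]$ be a generic $m\times(2m+1)$ matrix,
with $M_1$ and $M_2$ square, and put $R=\C[\tau,M]$. Let $\mathfrak a$
be the ideal generated by the entries of
\[
M_k^\T M_k-\tau I\qquad\text{and}\qquad N_k=M_kM_k^\T-\tau I
\qquad(k=1,2).
\]
The group $\OO_m$ acts on $M$ by left multiplication, fixes $\tau$, and
preserves $\mathfrak a$. The quotient $C=R/\mathfrak a$ is
\begin{equation}\label{eq:C}
C=\cM\otimes_{\C[\tau]}\cM\otimes_\C\C[\eta].
\end{equation}

\begin{lem}\label{lem:Gram}
The assignments $\lambda\mapsto\tau$ and $\Theta\mapsto M^\T M$ define
an isomorphism $A/\fd\cong C^{\OO_m}$, which doubles degrees.
\end{lem}

\begin{proof}
Taking invariants is exact, so
$C^{\OO_m}=R^{\OO_m}/\mathfrak a^{\OO_m}$. Every element of
$\mathfrak a$ is an $R$-linear combination of the entries of the
invariant matrices $M_k^\T M_k-\tau I$, plus terms $\tr(N_k\Phi)$ with
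$\Phi$ a matrix over $R$. Apply the Reynolds operator to the
coefficients. It follows that $\mathfrak a^{\OO_m}$ is generated by
those entries and by the $\tr(N_k\Phi)$ for which $\Phi$ is a
covariant, meaning that $\Phi(\tau,oM)=o\,\Phi(\tau,M)\,o^{-1}$ for
all $o\in\OO_m$.

For such $\Phi$, the function $v^\T\Phi v'$ is an invariant of $M$ and
two further vectors $v,v'$, and is bilinear in $v,v'$. By (C1), $\Phi$
is an $R^{\OO_m}$-linear combination of $I$ and the matrices
$u_iu_j^\T$, where the $u_i$ are the columns of $M$.

Write $\Gamma=M^\T M$, and let $\Gamma_k=M_k^\T M$ be its $k$th block
row. Then $\tr N_k=\tr(M_k^\T M_k-\tau I)$, and
\[
\tr(N_ku_iu_j^\T)=u_j^\T M_kM_k^\T u_i-\tau\,u_j^\T u_i
=(\Gamma_k^\T\Gamma_k-\tau\Gamma)_{ji}.
\]
By (C1) again, $C^{\OO_m}$ is generated by $\tau$ and the entries of the
symmetric matrix $\Gamma$, with the following defining relations. The
first two diagonal blocks of $\Gamma$ equal $\tau I$; the equations
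$\Gamma_k^\T\Gamma_k=\tau\Gamma$ hold for $k=1,2$; and the minors of
size $m+1$ vanish. In view of \eqref{eq:Theta}, this is the
presentation of $A/\fd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Put $\lambda=1$ in \eqref{eq:A} and eliminate $x=-a^\T y$ and
$z=-\frac12y^\T y$. By \eqref{eq:H} this gives
\[
A/(\lambda-1)=\C[\OO_m]\otimes\C[y]=\C[H].
\]
On $H$ the matrix $\Theta=\Theta_1^\T\Theta_1$ has rank at most $m$, so
$\fd$ restricts to zero. Hence $\C[H]$ is also the quotient of $A/\fd$
by $\lambda-1$.

By Corollary \ref{cor:monoid} and \eqref{eq:C}, $C$ is free over
$\C[\tau]$. Lemma \ref{lem:Gram} then shows that $\lambda$ is not a zero
divisor in $A/\fd$. Let $f\in A/\fd$ be nonzero, with lowest and highest
homogeneous components $f_-$ and $f_+$. Then $(\lambda-1)f$ has the
nonzero components $-f_-$ and $\lambda f_+$, in different degrees. So no
nonzero homogeneous element of $A/\fd$ restricts to zero on $H$.
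\end{proof}

\begin{cor}\label{cor:threshold}
We have $\Env_r(H)=\End_{Z_r}(\bE^{\otimes r})$ if and only if
$r\le n-2$.
\end{cor}

\begin{proof}
If $r\le m$ then $\fd_r=0$, since $\fd$ is generated in degree $m+1$.

Let $r>m$, and let $X$ be the functional on polynomials that takes the
coefficient of $a_{11}\cdots a_{mm}z^{r-m}$. A monomial occurring in
\eqref{eq:A} either involves one of $\lambda,x,y$, or is a product of
two entries of $a$ from one row or from one column. None of these
divides $a_{11}\cdots a_{mm}z^{r-m}$. Thus $X$ is well defined on
$A_r$. Its value on
\[
z^{r-m-1}\det\begin{bmatrix}a&y\\-x^\T&-2z\end{bmatrix}\in\fd_r
\]
is $-2$. Hence $\fd_r\ne0$.
\end{proof}

\begin{rmk}
Let $\pi_i$ be the orthogonal projection onto $\C w_i$. As an operator,
$X$ is the sum of the distinct rearrangements of
$\pi_1\otimes\cdots\otimes\pi_m\otimes p^{\otimes(r-m)}$. For
$r\ge n-1$ it commutes with $Z_r$, but it is not a linear combination of
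elements of the twin group.
\end{rmk}

\section{Schur--Weyl duality}\label{sec:SWD}\noindent
The two halves of Schur--Weyl duality for $TW_n$ and $\PB_r(n,[n]_q)$
are the equalities
\[
\text{(I)}\quad\End_{TW_n}(\bE^{\otimes r})=Z_r,
\qquad
\text{(II)}\quad\End_{Z_r}(\bE^{\otimes r})=\Env_r(G).
\]

\begin{thm}\label{thm:SWD}
Let $n\ge3$, $r\ge1$ and $q\in\C\setminus\{0,-1\}$. Then \textup{(I)}
and \textup{(II)} hold exactly in the following ranges.
\[
\begin{array}{l|c|c}
(n,q)&\textup{(I)}&\textup{(II)}\\ \hline
\text{not exceptional, }[n]_q\ne0&\text{all }r&\text{all }r\\
\text{not exceptional, }[n]_q=0&\text{all }r&r\le n-2\\
\textup{(E1)}\ \ q=1&r=1&r=1\\
\textup{(E2)}\ \ n=3,\ |G|=2h&2r<h&2r<h\\
\textup{(E3)}\ \ n=4,\ q^2=-1&r\le3&r=1
\end{array}
\]
In every case, $\PB_r(n,[n]_q)$ acts faithfully if and only if $r<n$.
\end{thm}

\begin{proof}
Faithfulness was settled in Proposition \ref{prop:FFT}. By the same
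proposition, (I) says that $\ov G$ and $H$ have the same invariants in
$\bE^{\otimes2r}$.

\emph{Non-exceptional parameters.} Here $\ov G=H$ by Theorem
\ref{thm:density}, so (I) holds. If $[n]_q\ne0$ then $H$ is reductive,
and (II) follows from the double centralizer theorem. If $[n]_q=0$,
apply Corollary \ref{cor:threshold}.

\emph{Cases} (E1) \emph{and} (E2). Now $[n]_q\ne0$, and $\Env_r(G)$ and
$Z_r$ are semisimple algebras. So (I) and (II) are equivalent. Since
$\bE=\bL\oplus\bF$, they hold exactly when $G$ and $\OO(\bF)$ have the
same invariants in $\bF^{\otimes s}$ for all $s\le2r$.

If $q=1$, this is true for $s\le2$, because $\bF$ is a nontrivial
irreducible $G$-module. It is false for $s=3$: the sum of the cubes of
the coordinates is a nonzero $G$-invariant on $\bF$, whereas
$-1\in\OO(\bF)$.

In case (E2), $G$ is generated by $S_1$ and the rotations of order
dividing $h$. The weights of $\SO(\bF)\cong\C^\times$ on
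$\bF^{\otimes s}$ are $-s,-s+2,\dots,s$. If $s<h$, a $G$-invariant has
weight zero and is fixed by $S_1$, so it is fixed by $\OO(\bF)$. If
$s=h$ and $v\ne0$ has weight $h$, then $v+S_1v$ is fixed by $G$ but not
by $\OO(\bF)$.

\emph{Case} (E3). We have $\ov G=U\rtimes D$ and $H=U\rtimes\OO(\bW)$,
so we compare the invariants of $D$ and $\OO(\bW)$ in
$(\bE^{\otimes2r})^U$. Identify $\so(\bE)$ with
$\mathfrak{sl}_2\times\mathfrak{sl}_2$, and $\bE$ with
$\C^2\otimes\C^2$. Then $U$ is a maximal unipotent subgroup of
$\SO(\bE)$, and $(\bE^{\otimes2r})^U$ is spanned by highest weight
vectors. The highest weights that occur are the pairs $(2i,2j)$ with
$0\le i,j\le r$. On the corresponding vectors $\SO(\bW)$ has weight
$i-j$, so its weights are exactly $-r,\dots,r$. The argument for (E2),
with $h=4$, shows that (I) holds exactly when $r\le3$.

If $r\ge2$, the polynomial $\lambda^{r-2}a_{11}a_{12}$ vanishes on
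$\ov G$ but not on $H$. Then
$\Env_r(G)\subsetneq\Env_r(H)\subset\End_{Z_r}(\bE^{\otimes r})$, and
(II) fails. For $r=1$, note that \eqref{eq:H} is an affine function of
$a$ when $y$ is fixed, and that every $2\times2$ matrix is an affine
combination of elements of $D$. So $\Env_1(G)=\Env_1(H)$, and (II)
follows from Corollary \ref{cor:threshold}.
\end{proof}

Since $H$ maps onto $\OO(\ov\bF)$, Theorem \ref{thm:density} and (C2)
also extend the second duality of \cite{DG}, which concerns tensor
powers of $\bF$.

\begin{cor}
Suppose that $(n,q)$ is not exceptional, and put $f=\dim\ov\bF$. Thus
$f=n-1$ if $[n]_q\ne0$, and $f=n-2$ otherwise. For every $r$, the
actions of $TW_n$ and $\B_r(f)$ on $\ov\bF^{\otimes r}$ generate each
other's centralizers. The action of $\B_r(f)$ is faithful exactly when
$r\le f$.
\end{cor}

\appendix
\section{Dimensions in the isotropic case}\noindent
We keep the notation of Section \ref{sec:iso} and compute by how much
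(II) fails. Let $\nu$ and $\kappa$ range over the partitions having at
most $m$ boxes in their first two columns. These index the irreducible
$\OO(\bW)$-modules $V_\nu$; put $d_\nu=\dim V_\nu$. Write
$\mu\prec\nu$ if $\nu/\mu$ is a horizontal strip.

We use two more classical facts \cite{We,GW}. The constituents of
$\bW^{\otimes s}$ are the $V_\nu$ with $s-|\nu|$ even and nonnegative.
The quotient of $\bW^{\otimes s}$ by the tensors having the invariant
$\sum_i w_i\otimes w_i$ in some pair of places is
$\bigoplus_{|\nu|=s}V_\nu\otimes\mathrm{Sp}^\nu$, where
$\mathrm{Sp}^\nu$ is the Specht module.

\begin{prop}
Suppose that $[n]_q=0$, and put $\varepsilon_r=\dim\Env_r(H)$. Then for
$r\ge1$,
\begin{gather*}
\varepsilon_r=\sum_{|\nu|+|\kappa|+w\le2r}d_\nu d_\kappa\,
\dim(V_\nu\otimes V_\kappa\otimes S^w\bW)^{\OO(\bW)},\\
\dim\End_{Z_r}(\bE^{\otimes r})=\varepsilon_{r-1}+
\sum_{\substack{\mu\prec\nu,\ \mu\prec\kappa\\
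|\nu|+|\kappa|-|\mu|\le r}}d_\nu d_\kappa ,
\end{gather*}
where $\varepsilon_0=1$ and $S^w$ is the $w$th symmetric power.
\end{prop}

\begin{proof}
Since $\cM_s^*=\Env_s(\OO_m)$, the graded $\OO_m$-module $\cM$ is
$\C[\tau]\otimes\bigoplus_\nu V_\nu^{\oplus d_\nu}$, with $V_\nu$ in
degree $|\nu|$. By Theorem \ref{thm:ideal} and Lemma \ref{lem:Gram},
$\varepsilon_r=\dim C_{2r}^{\OO_m}$. The first formula now follows from
\eqref{eq:C}, as there are no invariants when $|\nu|+|\kappa|+w$ is odd.

We claim that $\lambda\fd=0$. Let $A'$ be the subalgebra of $A$
generated by $\lambda$ and the entries of $a$ and $y$. It is a quotient
of $\cM'[y]$, whose homogeneous components embed in $\C[H]$ by Corollary
\ref{cor:monoid}. Hence $A'\cap\fd=0$. By \eqref{eq:A}, $A'$ contains
$\lambda z$ and every $\lambda x_i$.

Take a minor of $\Theta$ of size $m+1$. The automorphism
$(a,x,y)\mapsto(a^\T,-y,-x)$ of $A$ exchanges the first two blocks of
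indices. So we may assume that the minor uses at least as many indices
from the first block as from the second, counting rows and columns
together. A term in its expansion has either at most one factor among
$z$ and the $x_i$, or two factors $x_i,x_j$ and none from $y$ or $z$. In
the second case, the count of indices forces a factor $\lambda$ as
well. In both cases $\lambda$ times the term lies in $A'$. So $\lambda$
times the minor lies in $A'\cap\fd=0$, which proves the claim.

As $\lambda$ is not a zero divisor in $A/\fd$, we get
$\lambda A_{r-1}\cong(A/\fd)_{r-1}$. Therefore
$\dim A_r=\varepsilon_{r-1}+\dim(A/\lambda A)_r$. Now
$A/\lambda A=B[z]$, where
\[
B=\C[a,x,y]/(a^\T a,\ a^\T y,\ y^\T y,\ aa^\T,\ ax,\ x^\T x).
\]
The polynomials of degrees $k,i,j$ in $a,y,x$ form the coinvariants of
$\bW^{\otimes(k+i)}\otimes\bW^{\otimes(k+j)}$ under
$\Sym_k\times\Sym_i\times\Sym_j$, with $\Sym_k$ acting diagonally. The
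relations of $B$ insert the invariant tensor in two places of the first
factor, or in two places of the second. By Pieri's rule, the
$\Sym_i$-coinvariants of $\mathrm{Sp}^\nu$ are the sum of the
$\mathrm{Sp}^\mu$ with $\mu\prec\nu$ and $|\mu|=k$. So $B$ has one
summand $V_\nu\otimes V_\kappa$ for each $\mu\prec\nu,\kappa$, in degree
$|\nu|+|\kappa|-|\mu|$. This gives the second formula.
\end{proof}

For example, let $n=3$ and let $q$ be a primitive cube root of unity.
For $r\ge2$, the enveloping algebra of $TW_3$ has dimension $4r+1$,
while the centralizer of $\PB_r(3,0)$ has dimension $4r+2$.

\section{Odd characteristic}\label{app:p}\noindent
The definitions of $\bE$, $G$, $H$ and $Z_r$ make sense over an
algebraically closed field $\Bbbk$ of odd characteristic, and the proofs
of Lemmas \ref{lem:wedge} and \ref{lem:FRT} are unchanged. By
\cite[Theorem 1.2]{DH}, the first sentence of (C2) is true over $\Bbbk$.
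Hence so is Corollary \ref{cor:monoid}.

\begin{prop}
Let $n\ge3$ and $q\in\Bbbk\setminus\{0,-1\}$. Then \textup{(I)} and
\textup{(II)} hold for all $r$ if and only if $q$ is transcendental over
the prime field.
\end{prop}

\begin{proof}
If $q$ is algebraic then $G$ is finite, so $\dim\Env_r(G)$ is bounded.
But $H$ is infinite and fixes $\bl$, so $\dim\Env_r(H)$ is unbounded.
Thus (II) fails for large $r$.

Let $q$ be transcendental. Then $[n]_q\ne0$, and $S_1S_2$ has infinite
order because its trace is transcendental. So $\Lie\ov G\ne0$, and Lemma
\ref{lem:wedge} gives $\ov G=\OO(\bF)$. Expand $\bE^{\otimes2r}$ using
$\bE=\bL\oplus\bF$. By (C2), the invariant multilinear forms are spanned
by products of the functions $\bil{v_i}{\bl}$ and
\[
\bil{v_i}{v_j}-[n]_q^{-1}\bil{v_i}{\bl}\bil{v_j}{\bl}.
\]
These products lie in the span of the $\phi_d$, which proves (I). The
linear equations in Lemma \ref{lem:FRT}(b) make $g$ block diagonal, so
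$A=\cM'$ with $m=n-1$. By Corollary \ref{cor:monoid}, $A_r$ embeds in
$\Bbbk[\OO(\bF)]$, which is (II).
\end{proof}

\end{document}
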